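\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,bm,slashed}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\loc}{{\rm loc}}
\newcommand{\av}[1]{\Big\langle\!\!\Big\langle #1\Big\rangle\!\!\Big\rangle}

\title{\bf Compton Scattering to Dark Matter in Arbitrary Laser Pulses:\\ Exact Yields and Optimal Waveforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An electron crossing an intense laser can emit a pair of light dark matter (DM) particles. In effective field theory this process has been calculated for a monochromatic wave, one harmonic at a time. We treat plane-wave pulses of any shape, polarization and intensity, for eight four-fermion operators and two dipole operators. For massless DM we perform all oscillatory integrals. We then show that the yield equals the integral of a local rate, up to an explicit error per unit fluence that is independent of the intensity. A version without explicit constants holds for every DM mass. These results determine how much the choice of pulse can achieve. At fixed frequency scale and large fluence $\cF$, the maximal four-fermion yield grows as $\cF\ln\cF$, and we find its exact coefficient. The dipole yield is bounded by a universal multiple of $\cF$. With the electron beam and event counting of the original proposal, a stronger two-cycle pulse raises the reach on the four-fermion scale from about 1 GeV to at least 7.5--9.5 GeV at leading order.
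\end{abstract}

\section{Introduction}

The gravitational evidence for dark matter (DM) is compelling~\cite{Bertone}, but its mass and couplings are unknown. Masses below 1 MeV are difficult for direct detection because the recoil energy is small. This motivates attempts to produce light DM in the laboratory.

Collisions of electron beams with intense lasers offer one way to do so. They were realized at SLAC~\cite{Bamber} and are the subject of the LUXE project~\cite{LUXE}. The emission of a single dark boson in such collisions was studied in Refs.~\cite{Dillon,King,MaLi1}. Ma and Li~\cite{MaLi} proposed the pair process
\begin{equation}
e^-+{\rm laser}\to e^-+\chi+\overline\chi
\end{equation}
for a Dirac fermion $\chi$ in effective field theory (EFT). They took an infinite circularly polarized wave and integrated its lowest harmonics numerically. For the intensity parameter $\eta=0.3$ and $m_\chi<1$ MeV, they found a reach of about 1 GeV on the scale of dimension-6 operators and $10^3$--$10^4$ GeV for dipole operators. The same method was recently applied to millicharged pairs~\cite{Jiang}.

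The closest Standard Model process is neutrino pair emission. Its rate in a constant crossed field is classical~\cite{Ritus}. Titov et al.~\cite{Titov} studied it in a monochromatic wave, showed that the harmonic sum converges very slowly, and resummed it approximately at high intensity. For photon emission in a general pulse, Dinu~\cite{Dinu} performed all final-state integrals in terms of Kibble's effective mass~\cite{Kibble}, and we adopt his order of integration. Corrections to the locally constant field approximation for photons have been studied through expansions and numerical comparisons~\cite{DiPiazza,Ilderton}. To our knowledge, neither the pair yield in a general pulse nor its maximum over pulses has been determined.

In this work we address both questions. Our central result is the two-sided bound in Eq.~(\ref{main}). It includes all harmonics and holds for every smooth pulse at every intensity. As in Ref.~\cite{MaLi}, we treat the laser as a plane wave and work at the lowest order in the Furry picture. The additional emission of photons is estimated separately at the end.

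Sec.~\ref{sec:form} introduces the operators and the formalism for pulses. In Sec.~\ref{sec:calc} we calculate the yields and prove the error bound. Sec.~\ref{sec:res} gives the optimal pulses and the sensitivity, and Sec.~\ref{sec:con} summarizes the results.

\section{DM-electron EFT and scattering in a laser pulse}
\label{sec:form}

\subsection{Effective operators}

We consider, one at a time, the ten interactions of Ref.~\cite{MaLi},
\begin{equation}
\frac{(\overline e\,\Gamma_Xe)(\overline\chi\,\Gamma_{X'}\chi)}{\Lambda^2}\,,\qquad
\frac{\overline\chi\sigma^{\mu\nu}\chi\,F_{\mu\nu}}{\Lambda}\ \ (MD)\,,\qquad
\frac{\overline\chi\sigma^{\mu\nu}i\gamma_5\chi\,F_{\mu\nu}}{\Lambda}\ \ (ED)\,.
\end{equation}
Here $X,X'\in\{S,P\}$ or $X,X'\in\{V,A\}$, with $\Gamma_{S,P,V,A}=1,\,i\gamma_5,\,\gamma^\mu,\,\gamma^\mu\gamma_5$. The electron is unpolarized, and we set $m_e=1$.

\subsection{The pulse and the Volkov state}

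Let $p$ be the initial electron momentum and $k$ a laser wave vector. We define $n=k/(k\cdot p)$ and $\tau=n\cdot x$. On the classical trajectory $\tau$ is the proper time. The pulse is described by a transverse potential $\bm a(\tau)$, which includes the electron charge. The field $\bm E=\dot{\bm a}$ is assumed only to be smooth and rapidly decreasing. With $\|\cdot\|$ the $L^2$ norm in $\tau$, we define
\begin{equation}
\kappa(\tau)=|\bm E(\tau)|\,,\qquad \cF=\|\bm E\|^2\,,\qquad
\Omega^2=\frac{\|\ddot{\bm E}\|}{\|\bm E\|}\,.
\end{equation}
Here $\kappa$ is the quantum nonlinearity parameter and $\Omega$ is a typical frequency in the electron rest frame. We call $\cF$ the fluence, because in a head-on collision it equals $8\pi\alpha E_{\rm Lab}/m_e^4$ times the laser energy per unit area. A long circularly polarized wave has $\Omega=\omega\equiv k\cdot p/m_e^2$ and $\kappa=\eta\omega$. Integration by parts and the Cauchy--Schwarz inequality give
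\begin{equation}
\|\dot{\bm E}\|^2\le\Omega^2\cF\,,\qquad
\max_\tau\kappa^2\le\|\bm E\|\,\|\dot{\bm E}\|\le\Omega\cF\,.
\label{agmon}
\end{equation}

We use light-front components with $p^+=n\cdot p$. The Volkov state~\cite{Volkov} is
\begin{equation}
\psi_p=u(\pi)\exp\Big[-\frac i2p^+x^-+i\bm p\cdot\bm x
-i\int^\tau d\tau'\,\frac{1+\bm\pi^2}{2p^+}\Big]\,,\qquad \bm\pi=\bm p+\bm a(\tau)\,,
\end{equation}
where $u(\pi)$ is the free light-front helicity spinor at the on-shell kinetic momentum.

\subsection{Formalism for a general pulse}

We first regard the DM pair as a boson of momentum $q$, mass $M$ and unit coupling. Define
\begin{equation}
s=n\cdot q\,,\qquad r=\frac{s}{1-s}\,,\qquad \bm\ell(\tau)=\frac{\bm q}{s}-\bm\pi(\tau)\,.
\end{equation}
The integrals over $x^-$ and $\bm x$ give momentum conservation. The emission probability is
\begin{equation}
\cP_X(M)=\int\frac{ds\,d^2\bm q}{64\pi^3s(1-s)}\,
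\frac12\sum_{\rm spins}\Big|\int d\tau\,\overline u(\pi')\Gamma_Xu(\pi)\,e^{i\Psi}\Big|^2,
\qquad 2\dot\Psi=r(1+\bm\ell^2)+\frac{M^2}{s}\,.
\end{equation}
For $X=V,A$ the sum includes the three boson polarizations.

Write the square as an integral over $\tau=\sigma+\theta/2$ and $\tau'=\sigma-\theta/2$. Let $N_X$ be the spin-averaged product of the two vertices. With $\langle\cdot\rangle$ the average over the interval between $\tau'$ and $\tau$, we define
\begin{equation}
d=|\bm a(\tau)-\bm a(\tau')|^2\,,\qquad v=\langle\bm a^2\rangle-\langle\bm a\rangle^2\,.
\end{equation}
The squared Kibble mass is $1+v$. With the usual adiabatic switching~\cite{Boca}, $\int d\tau\,\dot\Psi e^{i\Psi}=0$. Since $2\bm\ell\cdot\bm\ell'=\bm\ell^2+\bm\ell'^2-d$, where $\bm\ell'=\bm\ell(\tau')$, we may substitute
\begin{equation}
\bm\ell\cdot\bm\ell'\to-1-\frac{M^2}{rs}-\frac d2
\label{subst}
\end{equation}
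in $N_X$. The integral over $\bm q$ is then Gaussian, as in Ref.~\cite{Dinu}, and gives
\begin{equation}
\cP_X(M)=\frac1{32\pi^2}\int_0^1ds\int d\sigma\,d\theta\;\iota\,N_X
\exp\Big[\frac{i\theta}2\Big(r(1+v)+\frac{M^2}s\Big)\Big]\,,\qquad
\iota=\frac{i}{\theta+i0}\,.
\label{master}
\end{equation}
The field-free value of this integral is zero, as one sees by closing the $\theta$ contour in the upper half plane. We subtract it.

The pair mass can now be integrated by means of
\begin{equation}
\int_0^\infty dM^2\,M^{2j}e^{-\lambda M^2+i\theta M^2/2s}=j!\,(2s\,\iota_\lambda)^{j+1}\,,
\qquad \iota_\lambda=\frac{i}{\theta+2is\lambda}\,.
\label{massint}
\end{equation}
In the limit $\lambda\to0^+$ only two types of integral remain,
\begin{align}
U_j&=\int ds\,d\sigma\,d\theta\;s^j\iota^{j+1}\big(e^{ir\theta(1+v)/2}-e^{ir\theta/2}\big)\,,
&&j=1,2,3\,,\\
T_{jl}&=\int ds\,d\sigma\,d\theta\;s^j(rs)^l\,\iota^{j+1}\,d\;e^{ir\theta(1+v)/2}\,,
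&&j=1,2,\quad l=0,1\,.
\end{align}

At small $\theta$ one has $d\simeq12v\simeq\kappa^2\theta^2$, with $\kappa=\kappa(\sigma)$. Hence $U_3$ and $T_{2l}$ have simple poles. We remove them by subtracting $(ir\kappa^2\theta^3/24)e^{ir\theta/2}$ from the bracket in $U_3$, and $\kappa^2\theta^2e^{ir\theta/2}$ from $d\,e^{ir\theta(1+v)/2}$ in $T_{2l}$. The integrals do not change, because $\int d\theta\,\iota\,e^{ir\theta/2}=0$.

The $i0$ can now be dropped. Negative $\theta$ gives the complex conjugate of positive $\theta$. For $\theta>0$ we write $ds=dr/(1+r)^2$ and rotate the contour to $r=it$. This is allowed because the only singularity is at $r=-1$ and the rational prefactors vanish at infinity. The result is
\begin{equation}
U_j=(-1)^{j+1}\frac\pi{12}\av{\theta^{2-j}\,t\,k_j\,g}\,,\qquad
T_{jl}=(-1)^{j+l}\,2\pi\av{\theta^{1-j}\,t^l\,k_{j+l}\,f}\,,
\label{UT}
\end{equation}
where
\begin{equation}
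k_j(t)=t^j\,{\rm Re}\,(1+it)^{-j-2}\,,\qquad
\av{\cdots}=\frac1\pi\int_0^\infty d\theta\int_0^\infty dt\,e^{-t\theta/2}(\cdots)\,.
\end{equation}
The pulse enters only through the two functions
\begin{equation}
f=\int d\sigma\Big[\kappa^2-\frac{d}{\theta^2}\,e^{-t\theta v/2}\Big]\,,\qquad
g=\int d\sigma\Big[\kappa^2-\frac{24}{t\theta^3}\big(1-e^{-t\theta v/2}\big)\Big]\,.
\label{fg}
\end{equation}
No pole subtraction was made in $U_1$, $U_2$ and $T_{1l}$. There the $\kappa^2$ terms of Eq.~(\ref{fg}) integrate to zero. Indeed, $t=\tan\phi$ gives
\begin{equation}
\frac{k_1}{t}\,dt=\cos\phi\cos3\phi\,d\phi\,,\qquad k_2\,dt=\sin^2\!\phi\,\cos4\phi\,d\phi\,,
\label{trig}
\end{equation}
and both have zero integral over $0<\phi<\pi/2$.

The Cauchy--Schwarz inequality gives $\int d\sigma\,d\le\theta^2\cF$. Since $v$ is half the mean of $|\bm a(\tau_1)-\bm a(\tau_2)|^2$ over the interval, it also gives $\int d\sigma\,v\le\theta^2\cF/12$. Using $1-e^{-x}\le x$, we find for every pulse
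\begin{equation}
0\le f\le\cF\,,\qquad 0\le g\le\cF\,.
\label{range}
\end{equation}

\section{Calculation of the DM pair yield}
\label{sec:calc}

We write the probability per electron in terms of a dimensionless yield $J$,
\begin{equation}
{\rm Prob}=\frac{m_e^4\,J}{64\pi^3\Lambda^4}\ \ (X=S,P)\,,\qquad
\frac{m_e^4\,J}{48\pi^3\Lambda^4}\ \ (X=V,A)\,,\qquad
\frac{\alpha\,m_e^2\,J}{12\pi^2\Lambda^2}\ \ ({\rm dipoles})\,.
\label{norm}
\end{equation}
It is obtained from $\int(dM^2/2\pi)\,\cP_X\mathcal D_{X'}$, where $\mathcal D_{X'}$ is the squared DM vertex integrated over two-body phase space~\cite{MaLi}. We set $\beta=\sqrt{1-4m_\chi^2/M^2}$ above threshold and $\beta=0$ below it. At $m_\chi=0$ the yield does not depend on $X'$. We denote it by $J_X$, and by $J_D$ for the dipoles.

\subsection{Scalar and pseudo-scalar bilinears}

The light-front spinor products~\cite{LB} give $N_P=rs(1+\bm\ell\cdot\bm\ell')$ and $N_S=N_P+4$. After the substitution (\ref{subst}),
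\begin{equation}
N_P=-M^2-\tfrac12rs\,d\,,\qquad \cP_S=\cP_P+4\cP_0\,.
\end{equation}
Here $\cP_0\ge0$ is the probability for a constant vertex, $N_0=1$. The decay factors are $\mathcal D_S=M^2\beta^3/4\pi$ and $\mathcal D_P=M^2\beta/4\pi$, so
\begin{equation}
J_{XS}=8\pi\int dM^2\,M^2\beta^3\,\cP_X\,,\qquad J_{XP}=8\pi\int dM^2\,M^2\beta\,\cP_X\,.
\label{JSPm}
\end{equation}
For $m_\chi=0$, Eq.~(\ref{massint}) gives $4\pi J_P=-16U_3-2T_{21}$ and $4\pi(J_S-J_P)=16U_2$. Therefore
\begin{equation}
J_P=\av{\frac{t\,k_3}{\theta}\Big(f-\frac g3\Big)}\,,\qquad
J_S=J_P-\frac13\av{t\,k_2\,g}\,.
\label{JSP}
\end{equation}

\subsection{Vector and axial-vector bilinears}

For the vector current, the two transverse polarizations with $n\cdot\varepsilon=0$ contribute $2(2+rs)\,\bm\ell\cdot\bm\ell'+2rs$~\cite{LB}. The longitudinal polarization is $q/M-Mn/s$. Its first term drops out by current conservation, and its second term contributes $4M^2/(rs)$. With Eq.~(\ref{subst}) the sum is
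\begin{equation}
N_V=-4-2M^2-(2+rs)\,d\,.
\end{equation}

For the axial current we treat the two terms of $-g^{\mu\nu}+q^\mu q^\nu/M^2$ separately. The second gives $4N_P/M^2$ by the axial Ward identity. For the first, let $R=\sum u(\tau)\overline u(\tau')$ for the incoming electron, and let $R'$ be the corresponding sum for the outgoing one. The two $\gamma_5$ matrices reverse the sign of the part of $R$ that is even in the $\gamma$ matrices. This part, $R_{\rm e}$, is $1$ plus a multiple of $\slashed n\,[\slashed a(\tau)-\slashed a(\tau')]$, so $\gamma^\mu R_{\rm e}\gamma_\mu=4$. The change relative to $N_V$ is thus $4\,{\rm Tr}R'=16$, and
\begin{equation}
\cP_A=\cP_V+16\cP_0+\frac{4}{M^2}\cP_P\,.
\end{equation}

Let $b=\beta(3-\beta^2)/2\le1$. The decay factors for each spin-1 polarization are $\mathcal D_V=M^2b/6\pi$ and $\mathcal D_A=M^2\beta^3/6\pi$. The axial DM current also has a spin-0 part $M^2\beta(1-\beta^2)/4\pi$, which multiplies $4\cP_P/M^2$ in the $AA$ case. Hence
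\begin{equation}
\begin{gathered}
J_{XV}=4\pi\int dM^2\,M^2b\,\cP_X\,,\qquad J_{VA}=4\pi\int dM^2\,M^2\beta^3\,\cP_V\,,\\
J_{AA}=4\pi\int dM^2\,\big[M^2\beta^3(\cP_V+16\cP_0)+4b\,\cP_P\big]\,.
\end{gathered}
\label{JVAm}
\end{equation}
For $m_\chi=0$ we find $8\pi(J_V-J_P)=-16U_2-8T_{20}$ and $8\pi(J_A-J_S)=-8T_{20}-4T_{11}$, that is,
\begin{equation}
J_V=J_P+\av{k_2\Big(\frac{t\,g}6-\frac{2f}\theta\Big)}\,,\qquad
J_A=J_S-\av{k_2\Big(\frac2\theta+t\Big)f}\,.
\label{JVA}
\end{equation}
Since $\cP_0$, $\cP_P$ and $\cP_V$ are non-negative, all eight dimension-6 yields are largest at $m_\chi=0$. For the same reason $J_S\ge J_P$ and $J_A\ge J_V$.

\subsection{Virtual photon mediator}

The couplings and the squared photon propagator supply the factor $4e^2/(\Lambda^2M^4)$. The decay factors are $\mathcal D_M=M^4\beta(3-2\beta^2)/12\pi$ and $\mathcal D_E=M^4\beta^3/12\pi$. They must agree at $m_\chi=0$, where a chiral rotation of $\chi$ relates the two operators. (The factor $1/\pi$ in $\mathcal D_E$ is missing in Ref.~\cite{MaLi}.) We obtain
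\begin{equation}
J_{MD}=8\pi\int dM^2\,\beta(3-2\beta^2)\,\cP_V\le\sqrt2\,J_D\,,\qquad
J_{ED}=8\pi\int dM^2\,\beta^3\,\cP_V\le J_D\,.
\label{JDm}
\end{equation}
The massless yield is given by $4\pi J_D=-8U_1-8U_2-4T_{10}-2T_{11}$, or
\begin{equation}
J_D=\av{k_1\Big(2f-\frac{t\theta\,g}6\Big)+t\,k_2\Big(\frac g6-f\Big)}\,.
\label{JD}
\end{equation}
Eqs.~(\ref{JSP}), (\ref{JVA}) and (\ref{JD}) are exact in the laser field. They converge absolutely and contain neither a harmonic sum nor an oscillating phase.

\subsection{Local rates}

The locally constant field approximation is the replacement
\begin{equation}
v\to v_0=\kappa^2\theta^2/12\,,\qquad d\to12v_0\,.
\end{equation}
We mark the resulting quantities by ``loc''. They involve $A_{-1}=-{\rm Ai}'$, $A_0={\rm Ai}$ and the repeated integrals $A_{m+1}(z)=\int_z^\infty A_m$. These functions are positive for $z\ge0$ and satisfy
\begin{equation}
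A_m(z)=\int\frac{dx}{2\pi}\Big(\frac{i}{x+i0}\Big)^me^{izx+ix^3/3}\,,\qquad
A_{m-2}=zA_m+mA_{m+1}\,.
\label{airy}
\end{equation}
Let $z=(r/\kappa)^{2/3}$ and $y=z(1+M^2/rs)$. Setting $\theta=2zx/r$ in Eq.~(\ref{master}) gives $\cP_X^\loc=\int d\sigma\,ds\,\mathcal N_X/16\pi$, with
\begin{equation}
\mathcal N_0=A_1\,,\qquad
\mathcal N_P=\frac{rs}{z}\big[2A_{-1}-(y-z)A_1\big]\,,\qquad
\mathcal N_V=2\mathcal N_P+\frac4z\big[2A_{-1}-zA_1\big]\,.
\label{Nloc}
\end{equation}
In this equation the Airy functions have argument $y$. All three expressions are positive, because $A_{-1}(y)>yA_1(y)$.

For $m_\chi=0$ we use $\int dM^2M^{2j}A_m(y)=j!\,(rs/z)^{j+1}A_{m+j+1}(z)$. This gives $J_X^\loc=\int d\tau\,\kappa^2j_X(\kappa)$, where
\begin{equation}
\begin{aligned}
j_P&=\int_0^1ds\,rs^3\,h\,,& j_S&=j_P+2\int_0^1ds\,s^2zA_3\,,\\
j_V&=j_P+\int_0^1ds\,s^2\,w\,,\qquad& j_A&=j_S+2\int_0^1ds\,s^2(A_1+zA_0)\,,
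\end{aligned}
\label{jloc}
\end{equation}
\begin{equation}
j_D=\int_0^1ds\,z\big[2(1-s)(A_0+2A_3)+s^2(2A_0-A_3)\big]\,.
\end{equation}
The argument is now $z$, and
\begin{equation}
h=A_1-A_4=zA_3+2A_4\,,\qquad w=2A_1-zA_3=A_1+3A_4\,.
\end{equation}

Since $h(0)=2/9$ and $rs^3ds\simeq dr/r$ at large $r$, all four dimension-6 rates obey
\begin{equation}
j_X(\kappa)=\tfrac29\ln(1+\kappa)+O(1)\,.
\label{jlog}
\end{equation}
The functions $j_V$ and $j_A$ are known from neutrino emission and provide a check. The Mellin transform $\int_0^\infty dz\,z^{\nu-1}A_m=\Gamma(\nu)/[3^{\mu}\Gamma(\mu)]$, with $\mu=(\nu+m+2)/3$, gives
\begin{equation}
(j_V,j_A)\simeq\frac{(49,\,427)\,\kappa^3}{24\sqrt3}\quad(\kappa\ll1)\,,\qquad
j_{V,A}\simeq\frac29\Big(\ln\frac{\kappa}{\sqrt3}-\gamma_E-\frac56\Big)\quad(\kappa\gg1)\,.
\end{equation}
With $\Lambda^{-4}\to G_F^2C_{V,A}^2$, both limits agree with Eq.~(24) of Ref.~\cite{Titov}, including the normalization.

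We need two further properties. The first is that all four functions in Eq.~(\ref{jloc}) increase with $\kappa$. By Eq.~(\ref{airy}), $A_0\ge2A_3$, so $h'=A_3-A_0<0$. The functions $w$ and $A_1+zA_0$ also decrease with $z$. This proves the claim for $j_P$, $j_V$ and $j_A-j_S$. For $j_S$ we write
\begin{equation}
j_S=\frac32\int_0^\infty\frac{dz}z\big[s^5h+2s^3(1-s)zA_3\big]\,.
\end{equation}
At fixed $z$, $s$ increases with $\kappa$. The $s$ derivative of the bracket is at least $s^2(5s^2-8s+6)zA_3>0$.

The second property is that $j_P$ and $j_V$ are convex in $\ln\kappa$. We have
\begin{equation}
\frac{dj_V}{d\ln\kappa}=\int_0^\infty dz\,\big[s^5(A_0-A_3)+s^3(1-s)(A_0+3A_3)\big]\,.
\end{equation}
The first term is $dj_P/d\ln\kappa$ and increases with $s$. Since $A_0+3A_3\le5(A_0-A_3)$ and $s^5+5s^3(1-s)$ increases on $[0,1]$, the whole bracket also increases with $s$.

\subsection{An error bound valid at every intensity}

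We now compare the exact and local yields. The nonlinear dependence on the field in Eq.~(\ref{fg}) is through decaying exponentials. It is therefore enough to compare the quadratic quantities $d$ and $v$ with their local values.

Split $\bm a(\sigma+u)$, for $|u|\le\theta/2$, into parts even and odd in $u$. Write the odd part as $u\bm E_u(\sigma)$, and let $v_{\rm e}$ be the variance of the even part. Then
\begin{equation}
v=v_{\rm e}+\langle u^2\bm E_u^2\rangle\,,\qquad
v_0=\langle u^2\rangle\bm E_0^2\,,\qquad d=12\langle u^2\rangle\bm E_{\theta/2}^2\,,
\end{equation}
with $\langle u^2\rangle=\theta^2/12$ and $\langle u^4\rangle=\theta^4/80$.

At frequency $\nu$, the Fourier transform of $\bm E_u$ is that of $\bm E$ times $\int_0^1dx\cos(\nu ux)$. The inequality $|\cos x-\cos x'|\le|x^2-x'^2|/2$ and Parseval's identity give
\begin{equation}
\|\bm E_u\|\le\|\bm E\|\,,\qquad \|\bm E_u-\bm E_{u'}\|\le\tfrac16|u^2-u'^2|\,\|\ddot{\bm E}\|\,.
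\end{equation}
It follows that $\int d\sigma\,|\bm E_u^2-\bm E_{u'}^2|\le|u^2-u'^2|\,\Omega^2\cF/3$.

The same cosine inequality bounds the variance of $\cos\nu u$ by $\nu^4(\langle u^4\rangle-\langle u^2\rangle^2)/4=\nu^4\theta^4/720$. Together with Eq.~(\ref{agmon}), this gives $\int d\sigma\,v_{\rm e}\le\theta^4\Omega^2\cF/720$. Adding the odd and even contributions,
\begin{equation}
\begin{aligned}
\int d\sigma\,|v-v_0|&\le\Big(\frac1{240}+\frac1{720}\Big)\theta^4\Omega^2\cF=\frac{\theta^4\Omega^2\cF}{180}\,,\\
\int d\sigma\,|d-12v|&\le\Big(\frac1{30}+\frac1{60}\Big)\theta^4\Omega^2\cF=\frac{\theta^4\Omega^2\cF}{20}\,.
\end{aligned}
\label{dv}
\end{equation}

For any $c\ge0$, the derivative of $ve^{-cv}$ has modulus at most one on $v\ge0$. Hence
\begin{equation}
|d\,e^{-cv}-12v_0e^{-cv_0}|\le|d-12v|+12|v-v_0|\,,\qquad |e^{-cv}-e^{-cv_0}|\le c\,|v-v_0|\,.
\end{equation}
These inequalities do not require $v$ to be small, which is why the intensity is unrestricted. The functions $f^\loc$ and $g^\loc$ also satisfy Eq.~(\ref{range}). We conclude that
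\begin{equation}
|f-f^\loc|\le\cF\min\Big(\frac{7\Omega^2\theta^2}{60},1\Big)\,,\qquad
|g-g^\loc|\le\cF\min\Big(\frac{\Omega^2\theta^2}{15},1\Big)\,.
\label{dfg}
\end{equation}

From $|k_j|\le t^j(1+t^2)^{-1-j/2}$ one finds
\begin{equation}
\av{\theta\,t|k_3|}\le\frac4{3\pi}\,,\qquad \av{\theta\,|k_2|}\le1\,,\qquad \av{\theta^2\,t|k_2|}\le4\,.
\end{equation}
Inserting Eq.~(\ref{dfg}) into Eqs.~(\ref{JSP}) and (\ref{JVA}), we arrive at our central result. For every pulse and $X=S,P,V,A$,
\begin{equation}
\boxed{\ \Big|J_X-\int d\tau\,\kappa^2j_X(\kappa)\Big|\le c_X\,\Omega^2\cF\ }
\label{main}
\end{equation}
with
\begin{equation}
\begin{aligned}
c_P&=\frac4{3\pi}\Big(\frac7{60}+\frac1{45}\Big)<0.06\,,\qquad& c_S&=c_P+\frac4{45}<0.15\,,\\
c_V&=c_P+\frac2{45}+\frac7{30}<0.34\,,& c_A&=c_S+\frac7{30}+\frac7{15}<0.85\,.
\end{aligned}
\end{equation}

For the dipoles, the $k_2$ terms of Eq.~(\ref{JD}) contribute an error of at most $4(\frac1{90}+\frac7{60})\Omega^2\cF$. In the $k_1$ terms we use $|k_1|\le t$ and both branches of Eq.~(\ref{dfg}). Their error is at most
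\begin{equation}
\frac{\cF}{\pi}\int_0^\infty dt\,\Big[2\min\Big(\frac{28\Omega^2}{15t^2},2\Big)
+\frac16\min\Big(\frac{32\Omega^2}{5t^2},4\Big)\Big]<3\,\Omega\cF\,,
\end{equation}
where we used $\int_0^\infty dt\min(B/t^2,B')=2\sqrt{BB'}$. Thus
\begin{equation}
\Big|J_D-\int d\tau\,\kappa^2j_D(\kappa)\Big|\le(3\,\Omega+0.52\,\Omega^2)\,\cF\,.
\label{mainD}
\end{equation}

\subsection{Massive DM}

The threshold at $M=2m_\chi$ prevents a direct contour rotation, so we approximate the mass weights by exponentials. Consider $L_X(\lambda)=\int dM^2e^{-\lambda M^2}\cP_X$ for $X=0,P,V$ and $\lambda\ge0$. By Eq.~(\ref{massint}), it is a combination of $U_1$, $U_2$, $T_{10}$ and $T_{11}$ with $\iota^{j+1}$ replaced by $\iota\,\iota_\lambda^j$. None of these has a pole at $\theta=0$.

For $\theta>0$ we rotate to $r=te^{i\pi/4}$. Throughout the sector swept out, $0\le\arg s\le\pi/4$, and so $|\iota_\lambda|\le\sqrt2/\theta$. On the new ray, the $v$ derivative of $e^{ir\theta v/2}$ is bounded by $t\theta/2$, and that of $ve^{ir\theta v/2}$ is bounded by a constant. We write $C$ for numerical constants. Eq.~(\ref{dv}) and the bounds preceding Eq.~(\ref{range}) give
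\begin{equation}
|L_X-L_X^\loc|\le C\cF\int_0^\infty\!\frac{t\,dt}{(1+t)^2}\int_0^\infty\! d\theta\,
(1+t\theta)\,e^{-t\theta/\sqrt8}\min(\Omega^2\theta^2,1)\le C\,\Omega\cF\,.
\label{lap}
\end{equation}
The same estimate with the minimum replaced by one shows that $L_X$ and $L_X^\loc$ are each at most $C\cF$.

In Eqs.~(\ref{JSPm}), (\ref{JVAm}) and (\ref{JDm}), the weight of each of $\cP_0$, $\cP_P$ and $\cP_V$ differs from its massless value by a continuous function $\rho(M^2)$ with a finite limit at infinity. Since $\rho$ is bounded and $\cP_X\ge0$,
\begin{equation}
|J(m_\chi)-J(0)|\le C(1+m_\chi^2)\,\cF\,.
\label{massshift}
\end{equation}

By the Weierstrass theorem, $\rho$ is uniformly within any $\delta>0$ of a polynomial in $e^{-M^2}$. Eq.~(\ref{lap}) applies to each term of that polynomial. The remainder contributes at most $C\delta\cF$ to both the exact and the local yield, because $\cP_X$ and $\cP_X^\loc$ are non-negative. We let $\Omega\to0$ and then $\delta\to0$. For each of the ten operators and each $m_\chi$, this proves
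\begin{equation}
|J-J^\loc|\le\epsilon(\Omega)\,\cF\,,\qquad \epsilon(\Omega)\to0\quad{\rm as}\quad\Omega\to0\,,
\end{equation}
with a function $\epsilon$ independent of the shape and intensity of the pulse. This argument does not supply numerical constants like those in Eq.~(\ref{main}).

\section{Optimal pulses and sensitivity}
\label{sec:res}

\subsection{Largest possible yields}

\paragraph{Fixed peak field.}
Suppose that $\kappa(\tau)\le\kappa_0$. Eq.~(\ref{main}) and the monotonicity of $j_X$ give, for every dimension-6 operator and every DM mass,
\begin{equation}
J_{XX'}\le\big[j_X(\kappa_0)+c_X\Omega^2\big]\,\cF\,.
\end{equation}
A flat-top circularly polarized wave has $\kappa=\kappa_0$ except at its edges. For $m_\chi=0$ and in the limit of long duration, its yield per unit fluence is therefore within $2c_X\Omega^2$ of the optimum.

\paragraph{Fixed fluence, dimension-6 operators.}
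By Eq.~(\ref{agmon}), the peak field is at most $\sqrt{\Omega\cF}$. At fixed $\Omega$, Eqs.~(\ref{jlog}) and (\ref{main}) then give $J\le\frac19\cF\ln\cF+O(\cF)$. Conversely, take any fixed shape and scale its amplitude, $\kappa=\sqrt{\cF}\,\hat\kappa$. This leaves $\Omega$ unchanged, and $\int d\tau\,\kappa^2\ln\kappa=\frac12\cF\ln\cF+O(\cF)$. With Eq.~(\ref{massshift}) we obtain
\begin{equation}
\sup_{\rm pulses}J_{XX'}=\frac19\,\cF\ln\cF+O(\cF)\qquad(\cF\to\infty\ \text{at fixed }\Omega,\ m_\chi)\,.
\label{opt}
\end{equation}
The coefficient is the same for all eight operators and all DM masses. In particular, the process has no kinematic limit at $m_\chi\sim m_e$. The local rates (\ref{Nloc}) are positive for all $M$, although they are exponentially small for heavy DM with $m_\chi^2\gg\kappa$.

\paragraph{Fixed fluence, dipole operators.}
Performing the $\theta$ integral in Eq.~(\ref{JD}) gives
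\begin{equation}
\pi J_D=\int_0^\infty dt\,\Big[\frac{k_1}{t}\Big(4\bar f-\frac23\tilde g\Big)+k_2\Big(\frac13\bar g-2\bar f\Big)\Big]\,.
\end{equation}
Here $\bar f$, $\bar g$ and $\tilde g$ are weighted averages over $\theta$, and they lie in $[0,\cF]$. By Eq.~(\ref{trig}), the positive and negative parts of $k_1/t$ each integrate to $3\sqrt3/16$. Those of $k_2$ each integrate to $1/4$. Therefore
\begin{equation}
J_D\le\frac1\pi\Big(\frac{7\sqrt3}{8}+\frac7{12}\Big)\cF<0.67\,\cF
\label{ceilD}
\end{equation}
for every pulse, with no condition on its frequency or intensity. Linear growth in $\cF$ is attained by long, slowly rotating flat-top waves, by Eq.~(\ref{mainD}).

\subsection{Sensitivity reach}

For comparison we keep the event counting of Ref.~\cite{MaLi}, which amounts to $N_s\simeq10^{19}\times{\rm Prob}$, and require $N_s=10$. This counting is optimistic, since it neglects backgrounds and lets every electron bunch cross the laser focus. Eq.~(\ref{norm}) gives the reach
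\begin{equation}
\Lambda_{S,P}\simeq2.4\,J^{1/4}~{\rm GeV}\,,\qquad
\Lambda_{V,A}\simeq2.6\,J^{1/4}~{\rm GeV}\,,\qquad
\Lambda_D\simeq4.0\times10^3\,J^{1/2}~{\rm GeV}\,.
\end{equation}
The benchmark of Ref.~\cite{MaLi} has 14 GeV electrons, 2.35 eV photons, $\eta=0.3$ and a path length of $50~\mu$m. These values correspond to $\omega=0.252$, $\kappa=0.076$ and $\cF\simeq27$.

At this fluence, Eq.~(\ref{ceilD}) limits the dipole reach of any waveform to about $1.7\times10^4$ GeV. For a massive magnetic dipole the limit is larger by at most a factor $2^{1/4}$. Reshaping the pulse therefore cannot appreciably exceed the $2\times10^4$ GeV quoted in Ref.~\cite{MaLi}.

The dimension-6 yield per unit fluence, in contrast, keeps growing with the field. We keep the same electron beam and laser frequency and take
\begin{equation}
\bm E=\kappa_0\,e^{-\tau^2/2T^2}(\cos\omega\tau,\sin\omega\tau)\,,\qquad \kappa_0=6.5\,,\qquad T=30\,.
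\label{gauss}
\end{equation}
This demanding pulse has $\eta\simeq26$ and an intensity full width of two cycles. Its fluence is $\cF=\sqrt\pi\,\kappa_0^2T>2246$, about 83 times the benchmark. Its frequency scale satisfies $\Omega^4=\omega^4+3\omega^2/T^2+3/(4T^4)$, so $\Omega^2<0.066$.

The mean of $\ln\kappa$ with weight $\kappa^2$ is $\ln\kappa_0-1/4>\ln5$. Jensen's inequality then gives $J_X^\loc\ge\cF j_X(5)$ for $X=P,V$. Because $h$ and $w$ decrease, the lower Riemann sums in Table~\ref{tab} show that $j_P(5)>0.047$ and $j_V(5)>0.105$.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccccc}
$z$&0.25&0.5&0.75&1&1.25&1.5&2\\ \hline
$h(z)$&0.178&0.138&0.104&0.076&0.055&0.038&0.017\\
$\int rs^3ds$&0.0024&0.0444&0.1081&0.1426&0.1531&0.1518&0.2829\\ \hline
$w(z)$&0.474&0.333&0.230&0.157&0.105&0.070&0.029\\
$\int s^2ds$&0.0189&0.0678&0.0621&0.0439&0.0302&0.0213&0.0270
\end{tabular}
\caption{Entries of the lower sums at $\kappa=5$, rounded down. The values of $h$ and $w$ follow from tabulated Airy functions and Eq.~(\ref{airy}). Each elementary integral runs from the previous node (or from $z=0$) to the stated one, with $r=5z^{3/2}$.}
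\label{tab}
\end{table}

After subtracting the errors in Eq.~(\ref{main}), the exact yields satisfy $J_S\ge J_P>96$ and $J_A\ge J_V>185$. For $m_\chi\to0$ the reach is thus
\begin{equation}
\Lambda_{SS,SP,PS,PP}>7.5~{\rm GeV}\,,\qquad \Lambda_{VV,VA,AV,AA}>9.5~{\rm GeV}\,.
\label{reach}
\end{equation}

Eq.~(\ref{main}) also tests harmonic sums. Table I of Ref.~\cite{Jiang} lists a neutrino background width that falls with $\eta$, reaching $2.57\times10^{-40}$ GeV for $\eta=100$ and $E_{\rm Lab}=16.5$ GeV. There $\omega\simeq0.29$ and $\kappa\simeq29$, so $J_V/\cF>j_V(5)-c_V\omega^2>0.076$. Averaging over the laser helicity removes the vector--axial interference. The electron neutrino with $C_V\simeq0.96$ alone then gives
\begin{equation}
\Gamma_{\nu\bar\nu}>0.076\,\frac{G_F^2C_V^2m_e^6\kappa^2}{48\pi^3E_{\rm Lab}}>5\times10^{-33}~{\rm GeV}\,.
\end{equation}
This is seven orders of magnitude larger. The difference is presumably the truncation effect described in Ref.~\cite{Titov}.

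\subsection{Effect of photon emission}

The results above are at leading order, whereas in a strong pulse the electron also radiates photons. We estimate this effect for the vector current with the standard rate equation, in which emissions occur independently at their local rates. The two numbers in this subsection rely on that model.

For a lower estimate we count only electrons that have not yet radiated. Eq.~(\ref{Nloc}) at $M=0$, with $A_1$ dropped and $A_{-1}(z)\le A_{-1}(0)$, bounds the photon rate by $1.47\,\alpha\kappa^{2/3}$. Its integral over the pulse (\ref{gauss}) is below $3.45$. Since $\kappa(\tau)$ is even, pairing $\tau$ with $-\tau$ shows that the mean survival factor exceeds $e^{-3.45/2}$. The reach remains at least $6.6$ GeV.

For an upper estimate we allow any pulse length. Let $x$ be the ratio of $k\cdot p$ to its initial value. Per unit $\tau$, the yield is $x\kappa^2j_V(x\kappa)$ and the mean loss of $x$ is $\frac23\alpha x^2\kappa^2G(x\kappa)$. Here $G$ is the decreasing quantum suppression factor of synchrotron radiation, with $G(6.5)\simeq0.03$~\cite{BKS}. In Eq.~(\ref{jloc}) we have $rs^3ds\le(256/3125)\,dr$ and $s^2ds\le dr/16$, so the Mellin transform gives $j_V(\kappa)<0.049\,\kappa$. The total loss of $x$ is at most one. Hence the yield of the primary electron obeys
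\begin{equation}
J_V\le\frac{3}{2\alpha}\,\frac{0.049\,\kappa_0}{G(\kappa_0)}\,.
\end{equation}
For $\kappa_0=6.5$ this limits the reach to about 18 GeV. Within the model, the two-cycle pulse is therefore within a factor of three of the best reach at this peak field. That reach remains below the 32 GeV collider bound quoted in Ref.~\cite{MaLi} for a 1 GeV vector mediator.

\section{Conclusion}
\label{sec:con}

We have calculated laser induced Compton scattering to a DM pair in a plane-wave pulse of arbitrary shape, polarization and intensity, for ten EFT operators. At leading order in the Furry picture, our findings are the following.
\begin{itemize}
\item For massless DM, the complete yield is a non-oscillatory integral of two functions of the pulse, both lying between zero and the fluence $\cF$.
\item These yields differ from their local approximations by at most $0.85\,\Omega^2\cF$ for dimension-6 operators and $(3\Omega+0.52\,\Omega^2)\cF$ for dipoles, at every intensity. For massive DM the error per unit fluence also vanishes uniformly as $\Omega\to0$.
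\item At fixed $\Omega$, the optimal dimension-6 yield is $\frac19\cF\ln\cF+O(\cF)$ for every DM mass. The massless dipole yield never exceeds $0.67\,\cF$, and a DM mass raises this bound by at most a factor $\sqrt2$.
\item With the beam and counting of Ref.~\cite{MaLi}, a two-cycle pulse with $\eta\simeq26$ reaches at least 7.5 GeV for scalar and pseudo-scalar operators and 9.5 GeV for vector and axial-vector operators, compared with the earlier value of about 1 GeV.
\end{itemize}
An experimental projection would further require the transverse profile of the laser and a study of the background from undetected photons.

\end{document}
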